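\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\bA{\mathbf{A}}
\newcommand\bB{\mathbf{B}}
\newcommand\bX{\mathbf{X}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Operators as values of polynomials and words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a nonconstant noncommutative polynomial, and let $T$ be a bounded operator on a separable infinite dimensional Hilbert space $H$. For $f=xy-yx$, Brown and Pearcy determined when $T$ is a value of $f$. For general $f$, it was known that $T$ is a linear combination of eight values. We show that $T$ is a single value of $f$ whenever $T$ is not polynomially compact and $f-\lambda$ is irreducible for all $\lambda$ in the spectrum of $T$. Unless $f$ is composite, the last condition excludes only finitely many $\lambda$. We also show that a nontrivial group word which is not a proper power takes as a value every invertible operator that is not polynomially compact. In particular, a nontrivial word has norm dense image in $GL(H)$ if and only if it is not a proper power.
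\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a separable infinite dimensional complex Hilbert space, with algebra of bounded operators $B(H)$ and group of invertible operators $GL(H)$, both in the norm topology. A polynomial $f$ in the free algebra $\C\langle x_1,\dots,x_d\rangle$ defines a map $B(H)^d\to B(H)$, and a word $w$ in the free group $F$ on $x_1,\dots,x_d$ defines a map $GL(H)^d\to GL(H)$. We are interested in the images of these maps. The model result is due to Brown and Pearcy \cite{bp}:

\begin{theorem}\label{bp-thm}
An operator $T\in B(H)$ is a value of $xy-yx$ if and only if it is not the sum of a nonzero scalar and a compact operator.
\end{theorem}

The problem of describing images of polynomials is attributed, for matrix algebras, to Kaplansky (see \cite{bm}). The question of whether polynomial and word equations can be solved for a typical right-hand side is discussed at length in \cite{kkp}. For words on semisimple algebraic groups it is answered by Borel's dominance theorem \cite{borel}, and Bandman, Garion and Kunyavski\u{\i} \cite{bgk} asked for analogues of that theorem in further infinite groups that are close to being simple.

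On Hilbert space, the results known to us for arbitrary polynomials all involve several values. Bre\v{s}ar and Klep \cite{bk} showed that the values of a nonconstant polynomial span $B(H)$. Bre\v{s}ar \cite{bresar} bounded the number of terms needed, and Bre\v{s}ar and \v{S}emrl \cite{bs} reduced this number to eight; see also \cite{bv} and the recent survey \cite{bm}. Partial results for the commutator word appear in \cite{bp2}.

Single values are subject to obstructions from the Fredholm index. Call $f$ \emph{composite} if $f=p(g)$, where $g$ is a noncommutative polynomial and $p\in\C[z]$ has degree at least two. The example in the first part of the next proposition is of the type introduced by Halmos, Lumer and Sch\"affer \cite{hls}.

\begin{proposition}\label{obstruct}
\textup{(i)} Let $p\in\C[z]$ have degree $k\geq2$. For all large $R$, there is an operator with spectrum $\{R/2\leq|z|\leq2R\}$ which is not a limit of operators of the form $p(Y)$.

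\textup{(ii)} The polynomial $xy^2x$ is not composite, but it omits every Fredholm operator of odd index.
\end{proposition}

\begin{proof}
For large $R$ the curve $\{|p(z)|=R\}$ is connected. If $p(Y)-\lambda$ is Fredholm for all $|\lambda|=R$, then $Y-z$ is Fredholm of constant index along this curve, so the index of $p(Y)-\lambda$ is divisible by $k$. But this index is $-1$ for every operator close to multiplication by $z$ on the Bergman space of the annulus. This gives (i).

The monomial $xy^2x$ is not a proper power, so a comparison of leading forms shows that it is not composite. If $XY^2X$ is Fredholm, then $X$ is left and right invertible modulo the compacts. Hence $X,Y$ are Fredholm, and the index is even.
\end{proof}

Recall that $T$ is \emph{polynomially compact} if $p(T)$ is compact for some nonzero $p\in\C[z]$. This forces the essential spectrum of $T$ to be finite. Our main result is as follows.

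\begin{theorem}\label{main}
Suppose that $T\in B(H)$ is not polynomially compact.
\begin{itemize}
\item[(i)] Let $f$ be a nonconstant polynomial such that $f-\lambda$ is irreducible in $\C\langle x_1,\dots,x_d\rangle$ for every $\lambda\in\sigma(T)$. Then $T$ is an interior point of $f(B(H)^d)$.
\item[(ii)] Let $w\in F$ be nontrivial and not a proper power. If $T$ is invertible, then $T$ is an interior point of $w(GL(H)^d)$.
\end{itemize}
\end{theorem}

The hypothesis in (i) is mild. By Vol\v{c}i\v{c}'s free Bertini theorem \cite[Theorem 3.2]{volcic}, the set
$$\Lambda(f):=\{\lambda\in\C: f-\lambda\text{ is reducible}\}$$
is finite unless $f$ is composite, in which case it is all of $\C$. We obtain the following consequences, the last of which is an analogue of Borel's theorem for $GL(H)$.

\begin{corollary}\label{cor}
\textup{(i)} A nonconstant polynomial $f$ is not composite if and only if there is a finite set $\Lambda\subset\C$ such that $f$ takes as a value every operator which is not polynomially compact and whose spectrum avoids $\Lambda$.

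\textup{(ii)} If $f$ is a nonzero Lie polynomial, or if the leading form of $f$ is irreducible, then every operator that is not polynomially compact is a value of $f$. The image of $f$ contains a dense open subset of $B(H)$.

\textup{(iii)} A nontrivial word has dense image in $GL(H)$ if and only if it is not a proper power. In that case its image contains a dense open set.
\end{corollary}

\begin{proof}
Operators that are not polynomially compact are dense. Indeed, any operator is within $\eps$ of a scalar $\lambda$ on some infinite dimensional subspace. There it can be replaced by $\lambda+\eps M$, where $M$ is a diagonal contraction with infinite essential spectrum. Claims (i) and (iii) now follow from Theorem \ref{main} and Proposition \ref{obstruct}.

For (ii) we need $\Lambda(f)=\emptyset$, which is clear when the leading form is irreducible. If $f$ is a Lie polynomial, then $f-\lambda$ has degree one in the Poincar\'e--Birkhoff--Witt filtration. The associated graded algebra is a domain, so in any factorisation one factor is a scalar.
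\end{proof}

Neither hypothesis of Theorem \ref{main}(i) can simply be deleted, by Theorem \ref{bp-thm} and Proposition \ref{obstruct}(ii). We do not determine which of the remaining operators are values; in particular, Theorem \ref{main} does not contain all of Theorem \ref{bp-thm}.

Here is an outline of the argument. The image of $f$ is invariant under similarity, and it contains a neighbourhood of $f(X)$ whenever the derivative of $f$ at $X$ is surjective. So it suffices to find one such $X$ for which $f(X)$ lies in the closure of the similarity orbit of $T$. By the similarity orbit theorem \cite{afhv}, this essentially asks that $f(X)$ have a large connected essential spectrum. (That theorem was applied to density questions for sums of operators by Davidson and Marcoux \cite{dm}.)

A large spectrum can be produced by taking the direct sum of a family of matrix tuples. The derivative at such a sum is in general not surjective; for $xy-yx$ the trace is an obstruction. We remove all such obstructions by placing the family in a block triangular matrix
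$$X=\begin{pmatrix}\bA&Z&0\\0&\bB&Z'\\0&0&\bX\end{pmatrix},$$
where $\bX$ is the family, $\bA,\bB$ are built from finitely many generic matrix tuples, and $Z,Z'$ are built from isometries with orthogonal ranges. A perturbation below the diagonal then reaches the diagonal through a second order difference of $f$. An analysis of poles shows that these second order differences fill the cokernel of the first derivative. This is where irreducibility is used, through a theorem of Helton, Klep and Vol\v{c}i\v{c} \cite{hkv}. The technique of inverting a linearised equation with orthogonal isometries and a Neumann series, which we need in Proposition \ref{core}, appears in Tao's work \cite{tao} on commutators.

\section{Proof of the main theorem}

We treat both parts together. In the \emph{polynomial case}, let $\cA$ be the free algebra, let $m=\deg f$, and let $\Lambda=\Lambda(f)$. This set misses $\sigma(T)$, so it is finite by the free Bertini theorem. In the \emph{word case}, let $f=w$, $\cA=\C[F]$ and $\Lambda=\{0\}$. Conjugating $w$ does not change its image, so we assume that $w=y_1\cdots y_m$ is cyclically reduced, with letters $y_k\in\{x_i^{\pm1}\}$.

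A \emph{tuple} is a $d$-tuple of bounded operators on a Hilbert space, all invertible in the word case. The tuples on $\C^n$ form a smooth irreducible affine variety $\cT_n$, whose coordinate ring $\C[\cT_n]$ is factorial. We write
$$\sigma_f(A):=\sigma(f(A)),\qquad D_{n,\lambda}(X):=\det(f(X)-\lambda)\quad(X\in\cT_n).$$
Tuples $A,B$ are \emph{separated} if $\sigma_f(A)\cap\sigma_f(B)=\emptyset$. A tuple is \emph{regular} if the derivative of $f$ there is surjective. An operator $A$ is \emph{saturated} if $\sigma(A)$ is connected, has more than one point, and contains no $\lambda$ for which $A-\lambda$ is semi-Fredholm.

The main work lies in the following statement.

\begin{proposition}[Regular tuples with large spectrum]\label{large}
For each compact $\Gamma_0\subset\C\setminus\Lambda$, there is a regular tuple $X$ on $H$ such that $f(X)$ is saturated and $\Gamma_0\subset\sigma_f(X)$.
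\end{proposition}

To deduce the theorem we use a known special case of the similarity orbit theorem. Its general form has delicate conditions at isolated points of the essential spectrum, so we derive the case we need from simpler statements. Write $T\to A$ if $A$ is a norm limit of operators similar to $T$. This relation is transitive and respects direct sums.

\begin{lemma}[Similarity orbits]\label{orbit}
If $T$ is not polynomially compact, $A\in B(H)$ is saturated, and $\sigma(T)\subset\sigma(A)$, then $T\to A$.
\end{lemma}

\begin{proof}
We use four published results.
\begin{itemize}
\item[(a)] If $\rho$ is a unital separable representation of $C^*(1,T)$ that kills the compact operators in this algebra, then $T\to T\oplus\rho(T)$ \cite{voi}.
\item[(b)] If $A$ is saturated and $\lambda\in\sigma(A)$, then $A-\lambda$ is a limit of nilpotents \cite{afv}.
\item[(c)] If $Q_0$ is quasinilpotent and has no compact power, then $Q_0\to Q$ for every nilpotent $Q\in B(H)$ \cite{apostol}.
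\item[(d)] If $A',A$ are saturated and have the same spectrum, then $A'\to A$ \cite[Theorem 9.1]{afhv}.
\end{itemize}
It suffices to find $\rho$ as in (a), a point $\lambda\in\sigma(T)$, and a possibly absent summand $E$ with $\sigma(E)\subset\sigma(T)$, such that $\rho(T)\to E\oplus(\lambda+Q)$ for every nilpotent $Q$. For then (a), (b) and (d) give $T\to T\oplus E\oplus A\to A$.

If the essential spectrum of $T$ is finite, take $\rho$ faithful modulo the compacts and of infinite multiplicity. Since $\rho(T)$ is not algebraic, one summand in its Riesz decomposition is $\lambda+Q_0$ with $Q_0$ as in (c), and we are done.

Otherwise, choose distinct boundary points $\mu_k$ of the essential spectrum converging to some $\lambda$. For each $k$ there is a state of the Calkin algebra vanishing on $(T-\mu_k)^*(T-\mu_k)$. Let $\rho$ be the sum of infinitely many copies of each associated representation of $C^*(1,T)$. Then $\rho(T)$ restricts to $M:=\bigoplus_k\mu_k1_H$ on an invariant subspace. Scaling away the off-diagonal corner gives $\rho(T)\to E'\oplus M$, where $\sigma(E')\subset\sigma(T)$.

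A nilpotent $Q$ is strictly upper triangular for some decomposition $H=H_1\oplus\dots\oplus H_r$. Thus $Q+\bigoplus_j\mu_{k+j}1_{H_j}$ is similar to its diagonal part, which $M$ absorbs as a direct summand. Letting $k\to\infty$ gives $M\to M\oplus(\lambda+Q)$, and we take $E=E'\oplus M$.
\end{proof}

Now take $X$ from Proposition \ref{large} with $\Gamma_0=\sigma(T)$. A $C^1$ map of Banach spaces is open at any point where its derivative is surjective \cite{graves}, so the image of $f$ contains an open ball about $f(X)$. By Lemma \ref{orbit}, this ball contains an operator similar to $T$, and Theorem \ref{main} follows.

We turn to Proposition \ref{large}, beginning with the standard difference calculus of noncommutative functions (see \cite{kvv}). Given tuples $A,B,C$, possibly on different spaces, define a linear map $\Delta_{A,B}$ and a bilinear map $\Delta_{A,C,B}$ by
$$f\begin{pmatrix}A&Y&R\\0&C&Z\\0&0&B\end{pmatrix}
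=\begin{pmatrix}f(A)&\Delta_{A,C}Y&\Delta_{A,B}R+\Delta_{A,C,B}(Y,Z)\\0&f(C)&\Delta_{C,B}Z\\0&0&f(B)\end{pmatrix}.$$
Here $Y,Z,R$ are arbitrary $d$-tuples of operators between the appropriate spaces. The derivative of $f$ at $A$ is $\Delta_{A,A}$. Explicitly,
\begin{equation}\label{expand}
\Delta_{A,B}Y=\sum c\,a(A)Y_i\,b(B).
\end{equation}
For a polynomial, the sum runs over all ways of writing a term of $f$ as $c\,ax_ib$. For a word, a letter $y_k=x_i$ contributes $(c,a,b)=(1,\,y_1\cdots y_{k-1},\,y_{k+1}\cdots y_m)$, and a letter $y_k=x_i^{-1}$ contributes $(-1,\,y_1\cdots y_k,\,y_k\cdots y_m)$.

Write $AP-PC$ for $(A_iP-PC_i)_{i=1}^d$. Conjugation by elementary block matrices gives
\begin{align}
\Delta_{A,C}(AP-PC)&=f(A)P-Pf(C),\label{id1}\\
\Delta_{A,C,B}(AP-PC,Z)&=\Delta_{A,B}(PZ)-P\Delta_{C,B}Z,\label{id2}\\
\Delta_{A,C,B}(Y,CP-PB)&=(\Delta_{A,C}Y)P-\Delta_{A,B}(YP).\label{id3}
\end{align}
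By \eqref{id1} and the Sylvester--Rosenblum theorem, $\Delta_{A,C}$ is onto when $A,C$ are separated.

\begin{lemma}[Triangular tuples]\label{tri}
Suppose that $\Delta_{A,B}$ and $\Delta_{B,A}$ are onto, and that so is the map
\begin{equation}\label{diag}
(R,R',Y)\mapsto\bigl(\Delta_{A,A}R+\Delta_{A,B,A}(Z,Y),\ \Delta_{B,B}R'+\Delta_{B,A,B}(Y,Z)\bigr),
\end{equation}
where $Y$ is restricted to $\ker\Delta_{B,A}$. Then $\left(\begin{smallmatrix}A&Z\\0&B\end{smallmatrix}\right)$ is regular.
\end{lemma}

\begin{proof}
By \eqref{expand}, the derivative in the direction $\left(\begin{smallmatrix}R&Y'\\Y&R'\end{smallmatrix}\right)$ has lower left block $\Delta_{B,A}Y$ and diagonal blocks \eqref{diag}. Its upper right block is $\Delta_{A,B}Y'$ plus terms not involving $Y'$. One solves for the blocks in this order.
\end{proof}

Our first task is to construct matrix tuples having a prescribed eigenvalue in general position. In the polynomial case, let $\cP=\cQ$ be the space of polynomials of degree less than $m$. In the word case, let $\cP$ and $\cQ$ be spanned by the prefixes and by the suffixes of $w$, respectively, of lengths $0,\dots,m-1$. For a matrix tuple $C$, call a column eigenvector $v$ of $f(C)$ \emph{free} if $a\mapsto a(C)v$ is injective on $\cQ$. Call a row eigenvector $u$ \emph{free} if $a\mapsto u\,a(C)$ is injective on $\cP$.

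\begin{lemma}[Free eigenvectors]\label{free}
\textup{(i)} If $v$ is a free column eigenvector of $f(C)$, then $Y\mapsto(\Delta_{A,C}Y)v$ is onto for every matrix tuple $A$. If $u$ is a free row eigenvector, then $Z\mapsto u\Delta_{C,A}Z$ is onto.

\textup{(ii)} Let $n\geq(d+1)\dim\cQ$ and $\lambda\notin\Lambda$. Then there is $C\in\cT_n$ such that $f(C)$ has a free column eigenvector with eigenvalue $\lambda$. The same holds for row eigenvectors.
\end{lemma}

\begin{proof}
By reversing words and transposing, we need only treat columns.

(i) In the polynomial case, let $c\,x_ib$ be a nonzero term of $f$ of degree $m$. Set $Y_j=0$ for $j\neq i$. Let $Y_i$ send $b(C)v$ to a given vector $\xi$ and kill $b'(C)v$ for all other monomials $b'\in\cQ$. Then $(\Delta_{A,C}Y)v=c\xi$.

In the word case, each $b(C)v$ in \eqref{expand} is a nonzero multiple of one of the $m$ independent vectors $y_{k+1}\cdots y_m(C)v$, $1\leq k\leq m$. Two terms with the same $i$ can involve the same vector only if they come from cyclically consecutive letters $x_ix_i^{-1}$, which do not occur. So we can again isolate one term, and its left factor $a(A)$ is invertible.

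(ii) We use Bergman's truncation argument (see \cite{hm}). The space $\cQ$ embeds in the left module $\cA/\cA(f-\lambda)$. For polynomials this follows by considering degrees. For words, the suffixes lie in distinct left cosets of $\langle w\rangle$, because a nontrivial word of length less than $m$ is not conjugate to a power of $w$.

Let $V$ be the image of $\cQ+\sum_ix_i\cQ$ in this module. Choose $C_i$ on $V$ to agree with multiplication by $x_i$ on $\{\xi\in V:x_i\xi\in V\}$. In the word case this partial map is injective, so $C_i$ can be taken invertible. The class of $1$ is then a free eigenvector with eigenvalue $\lambda$. A direct summand enlarges the size to $n$.
\end{proof}

Recall from \cite{cohn} that a square matrix over a ring is \emph{full} if it does not factor through a smaller size. It is an \emph{atom} if it is not invertible and is not a product of two non-invertible square matrices. We use two results of Helton, Klep and Vol\v{c}i\v{c} \cite[Lemma 2.2 and Theorem 2.9]{hkv} about a matrix $L$ over the free algebra. If $L$ is full, then $\det L(X)$ is a nonzero polynomial on $M_n(\C)^d$ for all large $n$. If $L$ is an atom, then this polynomial is irreducible for all large $n$.

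\begin{lemma}[Irreducibility]\label{irr}
For each $\lambda\notin\Lambda$, the function $D_{n,\lambda}$ is irreducible in $\C[\cT_n]$ for all large $n$.
\end{lemma}

\begin{proof}
Only the word case needs proof. First, $w-\lambda$ is irreducible in $\C[F]$. This is known (compare \cite{eps}), and follows from a grading argument in the manner of Higman. The element $w-\lambda$ is not a unit, by Lemma \ref{free}(ii). Suppose that $w-\lambda=ab$. Replacing $a,b$ by $ag^{-1},gb$ for a suitable $g\in F$, we may assume that both supports contain $1$. The supports generate a finitely generated free group $G$ containing $w$.

If $G$ had rank at least two, there would be a nonzero homomorphism $G\to\Z$ killing $w$. It grades the domain $\C[G]$. Since $ab$ is homogeneous, so are $a$ and $b$, necessarily of degree zero. This is impossible because their supports generate $G$. So $G$ is cyclic, hence equal to $\langle w\rangle$, and $a$ or $b$ is a unit.

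Next, let $e_1,\dots,e_m$ be the standard row vectors and set $e_0=\lambda e_m$. Let $L$ be the matrix over the free algebra whose $k$th row is $e_{k-1}-x_ie_k$ if $y_k=x_i$, and $x_ie_{k-1}-e_k$ if $y_k=x_i^{-1}$. Invertible row and column operations over $\C[F]$ reduce $L$ to $\operatorname{diag}(w-\lambda,1,\dots,1)$; thus $L$ is stably associated to $w-\lambda$.

The free algebra and $\C[F]$ are free ideal rings. Over such rings, full matrices factor into atoms, and stable association preserves fullness and atomicity \cite[\S\S0.5, 3.2]{cohn}. Hence $L$ is a full atom over $\C[F]$, and is a product $L_1\cdots L_r$ of atoms over the free algebra. All but one factor, say $L_j$, must be invertible over $\C[F]$. Therefore $D_{n,\lambda}$ is a unit of $\C[\cT_n]$ times $\det L_j(X)$, which is an irreducible polynomial for large $n$. Finally, $D_{n,\lambda}$ is not a unit, again by Lemma \ref{free}(ii).
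\end{proof}

\begin{lemma}[Non-divisibility]\label{nondiv}
There is $n_1\geq(d+1)\dim\cQ$ such that the following holds for every positive multiple $n$ of $n_1$. No $D_{n,\mu}$, $\mu\in\C$, vanishes identically. If $\lambda\notin\Lambda$, then $D_{n,\lambda}$ divides neither $\partial_\lambda D_{n,\lambda}$ nor any $D_{n,\mu}$ with $\mu\neq\lambda$.
\end{lemma}

\begin{proof}
In the polynomial case, let $h$ be the leading form of $f$. Take $n_1$ so large that $\det h(X)\not\equiv0$ in all sizes at least $n_1-1$. Then $D_{n,\lambda}$ has leading form $\det h$ for every $\lambda$. Either divisibility would therefore force $\partial_\lambda D_{n,\lambda}$ or $D_{n,\mu}-D_{n,\lambda}$ to vanish identically. Neither does, since the component of degree $m(n-1)$ of $D_{n,\lambda}(X'\oplus0)$ is $(f(0)-\lambda)\det h(X')$.

In the word case, let $F^{(j)}$ be the last term of the derived series containing $w$. The free solvable group $G=F/F^{(j)}$ is torsion-free and residually finite \cite{gru}. The word $w$ traces a loop in the Cayley graph of $G$. The corresponding $1$-cycle $c\in\Z[G]^d$ is nonzero, since the first homology of this graph is $F^{(j)}/F^{(j+1)}$.

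Let $\Sigma\subset G$ be the support of $c$. Choose a finite quotient $\bar G$ into which $\Sigma\Sigma^{-1}\Sigma$ injects, and let $\bar c\neq0$ be the image of $c$. No two translates $\bar g\bar c$, $\bar g\in\bar G$, are proportional. Indeed, an element preserving the support of $\bar c$ lifts to some $g\in\Sigma\Sigma^{-1}$. By injectivity $g\Sigma=\Sigma$, so $g$ has finite order and is trivial.

Define matrices acting on row vectors by $e_gX_i=\exp(\zeta_{g,i})e_{gx_i}$ for $g\in\bar G$. Then $w(X)$ is diagonal, with entries $\exp\langle g\bar c,\zeta\rangle$. Take direct sums with independent parameters $\zeta$. In each size divisible by $|\bar G|$, we obtain a family for which the eigenvalues are exponentials of nonzero, pairwise non-proportional linear forms. A generic member has no eigenvalue $\mu$. On the affine hyperplane where one form equals $\log\lambda$, all other forms are nonconstant. So some member has $\lambda$ as a simple eigenvalue and does not have a given $\mu\neq\lambda$ as an eigenvalue. Any large multiple of $|\bar G|$ now serves as $n_1$.
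\end{proof}

Call a matrix tuple $C$ \emph{$\lambda$-good} if $\lambda$ is an algebraically simple eigenvalue of $f(C)$ whose row and column eigenvectors are both free. It will be important that the size in the next statement depends only on $f$.

\begin{proposition}[Good tuples]\label{good}
There is a multiple $N$ of $n_1$ with the following property. For every $\lambda\notin\Lambda$ and every finite $S\subset\C\setminus\{\lambda\}$, some $C\in\cT_N$ is $\lambda$-good and has $\sigma_f(C)\cap S=\emptyset$.
\end{proposition}

\begin{proof}
For fixed $n$, the set of $\lambda$ for which $D_{n,\lambda}$ is irreducible is constructible, hence finite or cofinite. By Lemma \ref{irr}, these sets cover the uncountable set $\C\setminus\Lambda$ as $n$ runs over multiples of $n_1$. So one of them is cofinite, and finitely many of them cover $\C\setminus\Lambda$.

Let $r=\dim\cQ=\dim\cP$. It suffices to construct $C$ in size $rn$ whenever $n_1\mid n$ and $D:=D_{n,\lambda}$ is irreducible. We can then reach a common size $N$ by adding summands from $\cT_{n_1}$ whose $f$-spectra avoid $S\cup\{\lambda\}$.

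Let $V$ be the subset of the irreducible hypersurface $\{D=0\}$ on which $dD$, $\partial_\lambda D_{n,\lambda}$ and all $D_{n,\mu}$, $\mu\in S$, are nonzero. By Lemma \ref{nondiv} it is Zariski open and dense in that hypersurface. Put $J(X)=\adj(f(X)-\lambda)$. For $C\in V$ the eigenvalue $\lambda$ is simple, and $J(C)$ is a nonzero multiple of $vu$, where $v,u$ are its eigenvectors.

Fix $0\neq a\in\cQ$. We claim that $a(C)v\neq0$ for generic $C\in V$. Otherwise $a(X)J(X)=D(X)R(X)$ for a matrix $R$ over $\C[\cT_n]$. This gives $a(X)=R(X)(f(X)-\lambda)$ for all $X\in\cT_n$, contrary to Lemma \ref{free}(ii). The same holds on the left for $\cP$. Moreover, for fixed $C\in V$ the maps
$$Y\mapsto J(C)(\Delta_{C,C'}Y)J(C'),\qquad Y\mapsto J(C')(\Delta_{C',C}Y)J(C)$$
are nonzero for generic $C'\in V$. Indeed, they are nonzero at $C'=C$, because $dD(Y)=\tr(J(C)\Delta_{C,C}Y)$.

We can therefore choose $C^1,\dots,C^r\in V$ one at a time, with eigenvectors normalised by $u_jv_j=1$, so that:
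\begin{itemize}
\item $a\mapsto(a(C^j)v_j)_j$ is injective on $\cQ$, and $a\mapsto(u_ja(C^j))_j$ is injective on $\cP$;
\item all the functionals $Y\mapsto u_i(\Delta_{C^i,C^j}Y)v_j$ are nonzero.
\end{itemize}
Let $C^0=\bigoplus_jC^j$. Decompose $\C^{rn}$ into the span of the $v_j$ and the common kernel of the $u_j$, and write $f(X)-\lambda=(g_{kl})_{k,l=1,2}$ accordingly. At $C^0$ the block $g_{22}$ is invertible and the other blocks vanish. The derivative at $C^0$ of the Schur complement
$$s(X):=g_{11}-g_{12}g_{22}^{-1}g_{21}\in M_r(\C)$$
is $Y\mapsto(u_i(\Delta_{C^i,C^j}Y_{ij})v_j)_{i,j}$, which is onto.

Let $e$ be the column of ones. By the implicit function theorem there are tuples $X_t\to C^0$ with $s(X_t)=t(1-ee^{\mathsf T}/r)$. For small $t\neq0$, the matrix $f(X_t)-\lambda$ has corank one. Its suitably normalised null vectors tend to $\sum v_j$ and $\sum u_j$, so they are free for small $t$. Their pairing tends to $r\neq0$, so $\lambda$ is algebraically simple. Finally, $\sigma_f(X_t)$ avoids $S$ by continuity.
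\end{proof}

We next show that second order differences fill the cokernel of $\Delta_{A,B}$. For separated matrix tuples $A,C$, put
\begin{equation}\label{proj}
\Pi_{A,C}Y:=Y-(AP-PC),\qquad\text{where } f(A)P-Pf(C)=\Delta_{A,C}Y.
\end{equation}
By \eqref{id1} this is a projection onto $\ker\Delta_{A,C}$. It depends rationally on $(A,C)$, with no poles at separated pairs. If $C$ is separated from both $A$ and $B$, put
$$\Phi_{A,C,B}(Y,Z):=\Delta_{A,C,B}(\Pi_{A,C}Y,\Pi_{C,B}Z).$$

\begin{lemma}[Second order differences]\label{second}
Let $A,B$ be matrix tuples with $\sigma_f(A)\cap\Lambda=\emptyset$. Suppose that $W\neq0$ satisfies $\tr(W\Delta_{A,B}Y)=0$ for all $Y$. Then there is $C\in\cT_N$, separated from $A$ and $B$, for which $\tr(W\Phi_{A,C,B}(Y,Z))$ is not identically zero.
\end{lemma}

\begin{proof}
The rational function $z\mapsto W(f(A)-z)^{-1}$ is nonzero and vanishes at infinity. So it has a pole at some $\lambda\in\sigma_f(A)$, say of order $k\geq1$ and with leading coefficient $W_0\neq0$. Choose a $\lambda$-good $C^0\in\cT_N$ such that the other eigenvalues of $f(C^0)$ avoid $\sigma_f(A)\cup\sigma_f(B)$.

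For $C$ near $C^0$, let $\lambda(C)$ be the eigenvalue of $f(C)$ near $\lambda$. Choose eigenvectors $v(C),u(C)$ continuously, with $u(C)v(C)=1$. Since $D_{N,\lambda}\not\equiv0$, we may let $C\to C^0$ through tuples with $\lambda(C)\neq\lambda$. These are eventually separated from $A$ and $B$.

Fix $Y,Z$, and let $P$ be as in \eqref{proj}. By \eqref{id3} and then \eqref{id2},
\begin{align*}
\tr(W\Phi_{A,C,B}(Y,Z))&=\tr(W\Delta_{A,C,B}(\Pi_{A,C}Y,Z))\\
&=\tr(W\Delta_{A,C,B}(Y,Z))+\tr(WP\Delta_{C,B}Z).
\end{align*}
The first term stays bounded. So does $P(1-v(C)u(C))$, since the other eigenvalues of $f(C)$ stay away from $\sigma_f(A)$. On the other hand,
$$Pv(C)=(f(A)-\lambda(C))^{-1}(\Delta_{A,C}Y)v(C).$$
It follows that
$$(\lambda(C)-\lambda)^k\tr(W\Phi_{A,C,B}(Y,Z))\longrightarrow u(C^0)(\Delta_{C^0,B}Z)\,W_0\,(\Delta_{A,C^0}Y)v(C^0).$$
By Lemma \ref{free}(i), we can choose $Y,Z$ to make the limit nonzero.
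\end{proof}

Say that a finite list of matrix tuples \emph{helps} $(A,B)$ if the target space of $\Delta_{A,B}$ is spanned by the range of $\Delta_{A,B}$ together with the values of the $\Phi_{A,C,B}$. Here $C$ runs over the members of the list that are separated from $A$ and $B$. This is a Zariski open condition on $A$, $B$ and the list. Let
$$U_0:=\{\alpha\in\cT_N:\sigma_f(\alpha)\cap\Lambda=\emptyset\}.$$

\begin{corollary}\label{help}
\textup{(i)} For each $k\geq1$, every Zariski dense subset of $\cT_{kN}$ contains a finite list that helps all pairs in $U_0\times U_0$.

\textup{(ii)} For some $k$ there are separated $A,B\in\cT_{kN}$ such that $B$ helps $(A,A)$ and $A$ helps $(B,B)$.
\end{corollary}

\begin{proof}
(i) Fix a pair in $U_0\times U_0$ and a matrix $W$ as in Lemma \ref{second}. The conclusion of that lemma holds on a Zariski open subset of $\cT_{kN}$, which is nonempty because it contains $C^{\oplus k}$. By induction on the codimension, some finite list from the dense set helps the given pair. This list also helps a Zariski neighbourhood of the pair, and finitely many such neighbourhoods cover $U_0\times U_0$.

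(ii) Let $k$ be the length of a list in $\cT_N$ given by (i). Then a generic list of $k$ elements of $\cT_N$ helps $(\alpha,\alpha)$ for generic $\alpha$. So generic $\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_k\in\cT_N$ are pairwise separated, the $\beta_j$ help each $(\alpha_i,\alpha_i)$, and the $\alpha_i$ help each $(\beta_j,\beta_j)$. Take $A=\bigoplus\alpha_i$ and $B=\bigoplus\beta_j$. The off-diagonal blocks lie in the ranges of $\Delta_{A,A}$ and $\Delta_{B,B}$ by separation, and the diagonal blocks are covered by construction.
\end{proof}

We now pass to infinite dimensions. Write $H=\ell^2$. We extend linear maps between spaces of matrices to matrices over $B(H)$ by tensoring with the identity, without changing notation. An operator $s\in B(H)$ acts on such matrices as $1\otimes s$.

\begin{proposition}[A regular tuple with finite spectrum]\label{core}
There are matrix tuples $A^1,\dots,A^p,B^1,\dots,B^p$, whose $f$-spectra avoid $\Lambda$, and a regular tuple
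$$K=\begin{pmatrix}\bA&Z\\0&\bB\end{pmatrix},\qquad \bA=\bigoplus_{i=1}^pA^i\otimes1_H,\quad \bB=\bigoplus_{j=1}^pB^j\otimes1_H,$$
such that $B^1,\dots,B^p$ helps every pair in $U_0\times U_0$.
\end{proposition}

\begin{proof}
Take small closed balls about the tuples $A,B$ of Corollary \ref{help}(ii), on whose product the conclusion there persists. By Lemma \ref{nondiv}, we can choose sequences $(A^i)$, $(B^j)$ in these balls whose $f$-spectra are all disjoint from each other and from $\Lambda$, with $(B^j)$ dense in its ball. By Corollary \ref{help}(i), the last assertion holds for all large $p$. Below, implied constants are independent of $i,j,p$.

Let $(E_a)$ be a basis for the space of all $d$-tuples of $kN\times kN$ matrices. Since $A^i$ and $B^j$ help each other, there are linear maps $R_{ij},R'_{ij}$, and linear maps $y_{ija},y'_{ija}$ with values in $\ker\Delta_{B^j,A^i}$, such that
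\begin{equation}\label{decomp}
\begin{split}
G&=\Delta_{A^i,A^i}R_{ij}(G)+\sum_a\Delta_{A^i,B^j,A^i}(E_a,y_{ija}(G)),\\
G&=\Delta_{B^j,B^j}R'_{ij}(G)+\sum_a\Delta_{B^j,A^i,B^j}(y'_{ija}(G),E_a)
\end{split}
\end{equation}
for all $G\in M_{kN}(\C)$. These maps can be taken to have norm $O(1)$, since a compact continuous family of surjective linear maps has uniformly bounded right inverses. As the matrix size is fixed, their extensions to matrices over $B(H)$ also have norm $O(1)$.

Choose isometries $s_{ija},t_{ija}$ of $H$, all with mutually orthogonal ranges. Define the blocks of $Z$ by
$$Z_{ij}:=\sum_aE_a\otimes z_{ija},\qquad z_{ija}:=s_{ija}+t_{ija}^*.$$
Then
\begin{equation}\label{zs}
z_{ijb}t_{ija}=\delta_{ab}+s_{ijb}t_{ija},\qquad s_{ija}^*z_{ijb}=\delta_{ab}+s_{ija}^*t_{ijb}^*.
\end{equation}

We apply Lemma \ref{tri}. By separation, $\Delta_{\bA,\bB}$ and $\Delta_{\bB,\bA}$ are onto, and the ranges of $\Delta_{\bA,\bA}$ and $\Delta_{\bB,\bB}$ contain all off-diagonal blocks. So we need only show that the $2p$ diagonal blocks in \eqref{diag} can be prescribed. Given targets $G_i,G'_j\in M_{kN}(B(H))$ of norm at most one, set
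\begin{gather*}
R:=\bigoplus_i\frac1p\sum_jR_{ij}(G_i),\qquad R':=\bigoplus_j\frac1p\sum_iR'_{ij}(G'_j),\\
Y_{ji}:=\frac1p\sum_a\bigl(t_{ija}\,y_{ija}(G_i)+y'_{ija}(G'_j)\,s_{ija}^*\bigr).
\end{gather*}
Then $\Delta_{\bB,\bA}Y=0$. The diagonal blocks of $\Delta_{\bA,\bB,\bA}(Z,Y)$ and $\Delta_{\bB,\bA,\bB}(Y,Z)$ are
$$\sum_{j,b}\Delta_{A^i,B^j,A^i}(E_b,z_{ijb}Y_{ji})\qquad\text{and}\qquad\sum_{i,b}\Delta_{B^j,A^i,B^j}(Y_{ji}z_{ijb},E_b).$$
By \eqref{decomp} and \eqref{zs}, the diagonal blocks in \eqref{diag} are therefore
\begin{gather*}
G_i+\frac1p\sum_{j,b}s_{ijb}\,O(1)+\frac1p\sum_{j,a}O(1)\,s_{ija}^*,\\
G'_j+\frac1p\sum_{i,a}t_{ija}\,O(1)+\frac1p\sum_{i,b}O(1)\,t_{ijb}^*,
\end{gather*}
where each $O(1)$ denotes an operator of bounded norm. Each sum has $O(p)$ terms, and either these terms or their adjoints have orthogonal ranges. So the errors have norm $O(p^{-1/2})$. Our construction is bounded and linear in the targets. For large $p$, a Neumann series thus converts it into an exact right inverse.
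\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Fix $K$ as above. Let $\mathcal C=\{A^1,\dots,A^p,B^1,\dots,B^p\}$, and let $S$ be the finite set $\bigcup_{C\in\mathcal C}\sigma_f(C)$, which contains $\sigma_f(K)$. Consider the Zariski open set
$$U:=\{\alpha\in U_0:\Delta_{\alpha,C}\text{ and }\Delta_{C,\alpha}\text{ are onto for all }C\in\mathcal C\}.$$

We claim that each $\lambda\notin\Lambda$ lies in $\sigma_f(\alpha)$ for some $\alpha\in U$. Take a $\lambda$-good $\alpha\in\cT_N$, with eigenvectors $v,u$, such that the other eigenvalues of $f(\alpha)$ avoid $S\cup\Lambda$. Suppose that $\tr(W\Delta_{C,\alpha}Y)=0$ for all $Y$. Then $Wf(C)=f(\alpha)W$ by \eqref{id1}. The only possible common eigenvalue is $\lambda$, so $W=v\eta$ for a row vector $\eta$. Lemma \ref{free}(i) now gives $\eta=0$. The argument for $\Delta_{\alpha,C}$ is the same, using $u$. This proves the claim. In particular $U$ is nonempty, and hence path connected.

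Next we choose the family. Fix $\alpha_0\in U$ and a compact connected set $\Gamma\subset\C\setminus\Lambda$, with more than one point, containing $\Gamma_0\cup S\cup\sigma_f(\alpha_0)$. If $\alpha\in U$ and $\lambda\in\sigma_f(\alpha)$, then the $f$-spectra of the points of any ball about $\alpha$ cover a neighbourhood of $\lambda$. To see this, apply Hurwitz's theorem on a complex line through $\alpha$ on which $D_{N,\lambda}\not\equiv0$. So finitely many closed balls in $U$ have spectra covering $\Gamma$. Joining them to $\alpha_0$ by paths, we obtain a compact path connected $\Xi\subset U$ with
$$\Gamma\subset\Omega:=\bigcup_{\alpha\in\Xi}\sigma_f(\alpha).$$
The compact set $\Omega$ is connected, since any eigenvalue can be followed continuously along a path in $\Xi$ to a point of $\sigma_f(\alpha_0)\subset\Gamma$.

Let $\alpha_1,\alpha_2,\dots$ be a dense sequence in $\Xi$ in which every term occurs infinitely often. Put $\bX=\bigoplus_k\alpha_k$, acting on $\C^N\otimes H$. Now let $(E_a)$ be a basis for the $d$-tuples of linear maps from $\C^N$ to the space on which the $B^j$ act. Let $s_a$ be isometries of $H$ with orthogonal ranges, and define
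$$X:=\begin{pmatrix}\bA&Z&0\\0&\bB&Z'\\0&0&\bX\end{pmatrix},\qquad Z'_j:=\sum_aE_a\otimes s_a\quad(1\leq j\leq p).$$

By compactness of $\Xi$, we have $\sigma_f(\bX)\subset\Omega$, and hence $\sigma_f(X)\subset\Omega$. For a dense set of $\lambda\in\Omega$, the operator $f(\bX)-\lambda$ has infinite dimensional kernel and cokernel. If also $\lambda\notin S$, then $f(K)-\lambda$ is invertible, so $f(X)-\lambda$ is not semi-Fredholm. Such $\lambda$ are still dense in $\Omega$, and the semi-Fredholm operators form an open set. Thus $f(X)$ is saturated, with spectrum $\Omega\supset\Gamma_0$.

It remains to prove that $X$ is regular. We use the following observation. If $\varphi$ is smooth near $\Xi\times\Xi$, then
\begin{equation}\label{schur}
(g_{kl})\mapsto(\varphi(\alpha_k,\alpha_l)g_{kl})
\end{equation}
is bounded on $B(H)$. Indeed, after a smooth cutoff, $\varphi$ has an absolutely convergent Fourier series on a large box, and each exponential acts by left and right multiplication by diagonal unitaries. The same then holds for matrix-valued $\varphi$.

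A smooth family $\Psi$ of surjective matrices has the smooth right inverse $\Psi^*(\Psi\Psi^*)^{-1}$. Applying this and \eqref{schur} to $\Delta_{\alpha,C}$ and $\Delta_{C,\alpha}$, we see that $\Delta_{\bX,C\otimes1}$ and $\Delta_{C\otimes1,\bX}$ are onto for $C\in\mathcal C$. Since $K$ is block triangular with diagonal blocks $C\otimes1$, the maps $\Delta_{\bX,K}$ and $\Delta_{K,\bX}$ are onto.

For $\alpha,\beta\in U$, consider the linear map
$$\Psi_{\alpha,\beta}(R,(Y_{ja})):=\Bigl(\Delta_{\alpha,\beta}R+\sum_{j,a}\Delta_{\alpha,B^j,\beta}(Y_{ja},E_a),\ (\Delta_{\alpha,B^j}Y_{ja})_{j,a}\Bigr).$$
Its second component is onto by the definition of $U$. On the kernel of that component the first is onto, because $B^1,\dots,B^p$ helps $(\alpha,\beta)$. So $\Psi_{\alpha,\beta}$ is onto.

Given $G\in B(\C^N\otimes H)$ with $N\times N$ entries $G_{kl}$, apply the smooth right inverse of $\Psi_{\alpha_k,\alpha_l}$ to $(G_{kl},0)$. By \eqref{schur}, the results are the entries of bounded operators $R,Y_{ja}$ with
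$$\Delta_{\bX,\bX}R+\sum_{j,a}\Delta_{\bX,B^j\otimes1,\bX}(Y_{ja},E_a\otimes1)=G,\qquad \Delta_{\bX,B^j\otimes1}Y_{ja}=0.$$
Set $Y'_j:=\sum_aY_{ja}s_a^*$. The operators $s_a,s_a^*$ commute with $B^j\otimes1$, and $s_a^*s_b=\delta_{ab}$. Hence
$$\Delta_{\bX,\bX}R+\Delta_{\bX,\bB,\bX}(Y',Z')=G,\qquad\Delta_{\bX,\bB}Y'=0.$$

View $X$ as a $2\times2$ triangular tuple with diagonal $K,\bX$ and corner $\tilde Z=\binom{0}{Z'}$, and put $Y=(0\ \ Y')$. As $K$ is upper triangular, we have $\Delta_{\bX,K}Y=0$ and $\Delta_{\bX,K,\bX}(Y,\tilde Z)=\Delta_{\bX,\bB,\bX}(Y',Z')$. So the second component of \eqref{diag} can be prescribed. The first can then be prescribed without changing the second, since $K$ is regular. By Lemma \ref{tri}, $X$ is regular.
\end{proof}

\section{Open questions}

The most natural question left open is whether, in Theorem \ref{main}, it suffices to assume that $T$ is not a scalar plus a compact operator. A test case is an operator $T$ with $T^2=0$ and $\ker T=\operatorname{ran}T$. Every operator in the closure of its similarity orbit has square zero. Our approach would thus need a regular tuple with $f(X)^2=0$, whereas we rely on auxiliary blocks with many distinct eigenvalues.

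One would also like to understand operators whose spectrum meets $\Lambda(f)$. The polynomials $xy$ and $xy^2x$ both have $\Lambda(f)=\{0\}$, but the first is surjective and the second does not have dense image. So the answer must depend on the pattern of irreducible factors of $f-\lambda$. We do not know whether every obstruction to density can be expressed through the semi-Fredholm properties of these factors.

Finally, the proof gives no useful bound on the norms of the solutions. Such bounds must degenerate near some scalars, as Popa's lower bound for commutators near the identity shows (see \cite{tao}). It would be interesting to estimate the size of a solution in terms of $\|T\|$, the resolvent of $T$ at the points of $\Lambda(f)$, and the essential norms of polynomials in $T$.

\end{document}
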